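\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dpi}{\,\mathrm{d}\pi}
\newcommand{\data}{\texttt{data}}
\newcommand{\tA}{\widetilde A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Riesz potential estimates for mixed $(p,q)$-problems]{Riesz potential estimates for mixed local-nonlocal problems\\ with arbitrary growth exponents}
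\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider measure data problems of the type
\[ -\Delta_pu+(-\Delta_q)^su=\mu\qquad\text{with}\quad 1<p,q<\infty\quad\text{and}\quad s\in(0,1). \]
We bound $|Du|^{p-1}$ pointwise by the truncated 1-Riesz potential of $\mu$, on balls of any size and with no relation between $p$, $q$ and $s$. This bound belongs to a one-parameter scale of intrinsic potential estimates, and we determine exactly which of them hold for all measurable kernels.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns pointwise gradient bounds for equations modelled on
\begin{equation}\label{model}
-\Delta_pu+(-\Delta_q)^su=\mu,\qquad 1<p,q<\infty,\quad 0<s<1,
\end{equation}
where $\mu$ is a signed measure and
\[ (-\Delta_q)^su(x)=P.V.\int_{\rn}\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{n+sq}}\dy . \]
Chlebicka, Song, Youn and Zatorska-Goldstein \cite{CSYZ} estimated $Du$ by a Riesz potential of $\mu$ on small balls when $q=p>2-1/n$. We prove such an estimate for all $p,q,s$ and all radii. This includes the range in which the nonlocal term is the stronger of the two. The results are stated in Sections~\ref{sec:main}--\ref{sec:coro}.

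\subsection{Mixed local-nonlocal operators}
For $q=p$, the H\"older theory was developed in \cite{GK,GL}; see \cite{DFZ} for nonstandard growth. De~Filippis and Mingione \cite{DFM} proved H\"older continuity of the gradient for measurable kernels when $sq<p$, by treating the nonlocal term as a perturbation. For $p\le sq$, Biswas and Topp \cite{BT} obtained $C^{1,\alpha}$ regularity of minimizers by viscosity methods. All these results concern solutions of finite energy.

\subsection{Nonlinear potential theory}
For $t>0$, the truncated Riesz potential of $|\mu|$ is
\[ \cI_t^{|\mu|}(x_0,R)=\int_0^R\frac{|\mu|(B_\rho(x_0))}{\rho^{n-t}}\,\frac{\mathrm{d}\rho}{\rho}. \]
The bounds for solutions of $-\Delta_pu=\mu$ due to Kilpel\"ainen and Mal\'y \cite{KiMa} were followed by the gradient bounds of \cite{Min,DM11}. The estimate of $|Du|^{p-1}$ by $\cI_1^{|\mu|}$ is due to Kuusi and Mingione \cite{KM13} for $p\ge2$, and to \cite{DM10,DZ,NP} for $p<2$. Nonlocal potential theory began with \cite{KMS} and reached the gradient level for nonlinear equations in \cite{DKLN}. For $(-\Delta_q)^su=\mu$ with $q>2$ and $sq>q-1$, Li and Zhang \cite{LZ} recently bounded $|Du|^{q-1}$ by $\cI^{|\mu|}_{sq-q+1}$.

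For mixed equations with $q=p>2-1/n$, Byun and Song \cite{BS} estimated $u$. The gradient estimate of \cite{CSYZ} reads
\begin{equation}\label{old}
|Du(x_0)|^{p-1}\le c\,\cI_1^{|\mu|}(x_0,R)+c\Big(\fint_{B_R}|Du|^{q_0}\dx\Big)^{\frac{p-1}{q_0}}+cR^\sigma\int_{\rn\setminus B_R}\frac{|u(y)-(u)_{B_R}|^{p-1}}{|y-x_0|^{n+sp}}\dy,
\end{equation}
where $q_0=\max\{p-1,1\}$, $\sigma<1$, and $R$ is small in terms of $\sigma$. Ma, Xiong and Zhang \cite{MXZ} added coefficients and oscillation estimates in the same range of exponents. We know of no earlier gradient potential estimate for \eqref{model} with $q\ne p$.

\subsection{Assumptions and results}\label{sec:main}
Let $\Omega\subset\rn$ be open, $n\ge2$, and let $\mu$ be a signed Radon measure in $\Omega$. Throughout, $p,q\in(1,\infty)$ and $s\in(0,1)$ are arbitrary. We study
\begin{equation}\label{eq}
-\dv A(Du)+\cL u=\mu\quad\text{in }\Omega,\qquad \cL u(x)=P.V.\int_{\rn}|u(x)-u(y)|^{q-2}(u(x)-u(y))K(x,y)\dy .
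\end{equation}
The field $A$ is continuous and of class $C^1$, except at the origin when $p<2$. The kernel $K$ is measurable. For some $0<\nu\le L$,
\begin{gather}
|A(z)|+|\partial A(z)||z|\le L|z|^{p-1},\qquad \partial A(z)\xi\cdot\xi\ge\nu|z|^{p-2}|\xi|^2,\label{A}\\
\nu|x-y|^{-n-sq}\le K(x,y)=K(y,x)\le L|x-y|^{-n-sq}.\label{K}
\end{gather}
We write $\data=(n,p,q,s,\nu,L)$ and $\gamma=(1-s)q$. The failure of translation invariance of $K$ in a ball $B$ is measured by
\[ \Theta(B)=\sup_{h\in\rn}\ \operatorname*{ess\,sup}_{x,y,x+h,y+h\in B}|x-y|^{n+sq}\,|K(x+h,y+h)-K(x,y)| . \]
Thus $\Theta=0$ for \eqref{model}, and for every measurable kernel that depends only on $x-y$. If $|x-y|^{n+sq}K(x,y)$ is continuous, then $\Theta$ is small on small balls. For $B_R=B_R(x_0)$ we set
\begin{equation}\label{PPsi}
P(R)=\fint_{B_R}|Du|^{p-1}\dx,\qquad \Psi(R)=\inf_{k\in\mathbb{R}}R\int_{\rn}\frac{|u(y)-k|^{q-1}}{(R+|y-x_0|)^{n+sq}}\dy .
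\end{equation}
We call $x_0$ a Lebesgue point of $A(Du)$ if $\fint_{B_\rho(x_0)}|A(Du)-A(\xi)|\dx\to0$ as $\rho\to0$ for some $\xi\in\rn$. We then put $Du(x_0)=\xi$. Solutions are understood as SOLA (Definition~\ref{def:sola}).

\begin{theo}\label{theo:riesz}
There are $\Theta_0>0$ and $c$, depending only on $\data$, with the following property. Let $u$ be a SOLA to \eqref{eq}, let $B_R(x_0)\subset\Omega$, and let $\cI_1^{|\mu|}(x_0,R)<\infty$. If $\Theta(B_R(x_0))\le\Theta_0$, or if $sq\le1$, then $x_0$ is a Lebesgue point of $A(Du)$ and
\begin{equation}\label{riesz}
|Du(x_0)|^{p-1}\le c\,\cI_1^{|\mu|}(x_0,R)+c\fint_{B_R(x_0)}|Du|^{p-1}\dx+c\inf_{k\in\mathbb{R}}R\int_{\rn}\frac{|u(y)-k|^{q-1}}{(R+|y-x_0|)^{n+sq}}\dy .
\end{equation}
\end{theo}

This is the case $\beta=0$ of the next theorem. Put
\[ p_\beta=(1-\beta)(p-1)+\beta(q-1),\qquad \beta_*=\frac{1-\min\{sq,n\}}{\gamma},\qquad \beta^*=\min\Big\{1,\frac1\gamma\Big\}. \]

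\begin{theo}\label{theo:main}
Let $u$ be a SOLA to \eqref{eq}, let $B_R(x_0)\subset\Omega$, and let $\beta\in\mathbb{R}$ satisfy $p_\beta>0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\beta<\beta^*$ and $\Theta(B_R(x_0))\le\Theta_0$, where $\Theta_0=\Theta_0(\data,\beta)>0$;
\item $\beta\le\beta_*$, with no condition on $K$ other than \eqref{K}.
\end{enumerate}
For $\lambda>0$ let $W_\lambda(\rho)=\lambda^{p-1}(1+\lambda^{q-p}\rho^\gamma)^\beta$. If
\begin{equation}\label{intrinsic}
\int_0^R\frac{|\mu|(B_\rho(x_0))}{\rho^{n-1}W_\lambda(\rho)}\,\frac{\mathrm{d}\rho}{\rho}+\frac{P(R)+\Psi(R)}{W_\lambda(R)}\le1,
\end{equation}
then $x_0$ is a Lebesgue point of $A(Du)$ and $|Du(x_0)|\le c(\data,\beta)\lambda$.
\end{theo}

Solving \eqref{intrinsic} for $\lambda$ gives explicit bounds.

\begin{coro}\label{coro:explicit}
Let $\Lambda=\cI_1^{|\mu|}(x_0,R)+P(R)+\Psi(R)$.
\begin{enumerate}[(i)]
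\item Under the assumptions of Theorem~\ref{theo:main} on $\beta$ and $K$, if $\beta\ge0$, then
\[ |Du(x_0)|^{p_\beta}\le c\,\cI^{|\mu|}_{1-\beta\gamma}(x_0,R)+cR^{-\beta\gamma}\big[P(R)+\Psi(R)\big]. \]
\item If $sq>1$ and $p_{\beta_*}>0$, then for every kernel satisfying \eqref{K},
\[ |Du(x_0)|\le c\Lambda^{1/(p-1)}+c\big(R^{\min\{sq,n\}-1}\Lambda\big)^{1/p_{\beta_*}} . \]
\item If $q\le p$ and $R\le1$, then $|Du(x_0)|^{p-1}\le c(\Lambda+1)$ for every kernel satisfying \eqref{K}. If $q=p$, then $\Lambda+1$ can be replaced by $\Lambda$.
\end{enumerate}
\end{coro}

By Poincar\'e's inequality, (iii) contains \eqref{old}, with $\sigma=1$ and for all $R\le1$. The bounds in (i) interpolate between the local estimate of \cite{KM13} and the nonlocal estimate of \cite{LZ}, which formally corresponds to $\beta=1$. We do not obtain the endpoint $\beta=\beta^*$ in (a). The threshold in (b) is exact.

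\begin{theo}\label{theo:sharp}
Let $\beta_*<\beta<\beta^*$ and $p_\beta\ge0$. There are a kernel satisfying \eqref{K} for some $\nu,L$ and a smooth solution $U$ of $-\Delta_pU+\cL U=0$ in $\rn$ such that, at $x_0=0$,
\[ |DU(0)|=1\qquad\text{and}\qquad P(R)+\Psi(R)\le cR^{\beta\gamma}\quad\text{for all }R\ge1 . \]
Consequently, $\beta_*$ cannot be increased in Theorem~\ref{theo:main}(b). Moreover, for general measurable kernels:
\begin{enumerate}[(i)]
\item estimate \eqref{riesz} holds on all balls if and only if $sq\le1$;
\item the estimate $|Du(x_0)|^{p-1}\le c(\Lambda+1)$ holds on all small balls if and only if $sq\le1$ or $q\le p$.
\end{enumerate}
\end{theo}

The proof of Theorem~\ref{theo:main} ends with an oscillation estimate. For $q=p$ it extends \cite[Theorem~1.2(i)]{CSYZ} from $p\ge2$ to all $p>1$.

\begin{theo}\label{theo:osc}
There are $\kappa_0,\theta\in(0,1)$ and $c$, depending only on $\data$, with the following property. Let $u$ be a SOLA to \eqref{eq} and $B_R=B_R(x_0)\subset\Omega$. Suppose that $\Lambda\in(0,\infty)$ satisfies
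\[ \cI_1^{|\mu|}(x_0,R)+P(R)+\Psi(R)\le\Lambda\qquad\text{and}\qquad \kappa:=R^\gamma\Lambda^{\frac{q-p}{p-1}}\le\kappa_0 . \]
Then $x_0$ is a Lebesgue point of $A(Du)$, $|Du(x_0)|^{p-1}\le c\Lambda$, and
\[ |A(Du(x_0))-(A(Du))_{B_R}|\le c\,\cI_1^{|\mu|}(x_0,R)+c\fint_{B_R}|A(Du)-(A(Du))_{B_R}|\dx+c\Psi(R)+c\kappa^\theta\Lambda . \]
\end{theo}

\subsection{Gradient regularity as corollary}\label{sec:coro}
The mapping properties of Riesz potentials now transfer regularity from $\mu$ to $Du$, as explained in \cite{KMguide}. For example, let $u$ solve \eqref{model} and let $0\le\beta<\beta^*$. For $1<t<n/(1-\beta\gamma)$ and $0<\ell\le\infty$, Corollary~\ref{coro:explicit}(i) gives the Lorentz space implication
\[ \mu\in L^{t,\ell}_{\loc}(\Omega)\quad\Longrightarrow\quad|Du|^{p_\beta}\in L_{\loc}^{\frac{nt}{n-(1-\beta\gamma)t},\,\ell}(\Omega). \]
We also obtain a continuity criterion.

\begin{coro}\label{coro:cont}
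Let $u$ be a SOLA to \eqref{eq}. Assume that $p_{\beta_*}>0$, or that every point of $\Omega$ lies in a ball $B$ with $\Theta(B)\le\Theta_0$. If $\cI_1^{|\mu|}(\cdot,\rho)\to0$ locally uniformly as $\rho\to0$, then $Du$ is continuous. This applies in particular when $\mu\in L^{n,1}_{\loc}(\Omega)$.
\end{coro}

\subsection{Strategy and novelty}
On a ball of radius $\rho$ where $u$ has slope $\lambda$, the local and nonlocal fluxes have sizes $\lambda^{p-1}$ and $\lambda^{q-1}\rho^\gamma$. They balance at a single radius $r_\lambda$. We argue differently above and below this radius. The intrinsic form of \eqref{intrinsic} is borrowed from the parabolic theory \cite{KM14}.

\subsubsection*{The nonlocal phase}
Above $r_\lambda$ we follow only $\Psi$. It decays as soon as solutions of the homogeneous equation are H\"older continuous with an exponent larger than $(sq-1)/(q-1)$, uniformly in the relative strength of the two operators. As in \cite{BLS,GL}, we obtain high H\"older exponents by comparing a solution with its translates. The new ingredient is a counting argument (Lemma~\ref{lem:count}). It replaces Moser iteration and the Ishii--Lions method, and it needs no modulus of continuity for $\partial A$. The comparison with the measure data problem uses only the interaction of a ball with its exterior, a device that also appears in \cite{LZ}.

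\subsubsection*{The local phase}
Below $r_\lambda$ we prove a linear decay estimate for the excess of $A(Du)$, the quantity used in \cite{AKM,CSYZ}. The $A$-harmonic replacement of $u$ need not belong to $W^{s,q}$, so the comparison of \cite{DFM,CSYZ} is not available. We use harmonic approximation instead, in the spirit of \cite{KM18}, with the Lipschitz truncation argument of \cite{DSV}. One proof covers all $p>1$.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:holder} contains the uniform H\"older estimates, and Section~\ref{sec:decay} the decay estimates for measure data. The potential estimates are proved in Section~\ref{sec:proof}, and their sharpness in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants $c$ depend only on $\data$ and on the fixed exponents $\alpha,\beta$, unless we indicate otherwise. The relation $\approx$ means comparability up to such constants. We write $(f)_B$ for the mean of $f$ over $B$, and
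\[ J(t)=|t|^{q-2}t,\quad T_tz=\max\{-t,\min\{z,t\}\},\quad \delta f=f(x)-f(y),\quad Qf=\frac{|\delta f|}{|x-y|},\quad \mathrm{d}\pi=\frac{\mathrm{d}x\dy}{|x-y|^{n-\gamma}}. \]
Let $B=B_\rho$ with $\rho\le4$. Since $\gamma>0$, we have $\pi(S\times B)\le c|S|$ for $S\subset B$. If $\eta\ge0$ is radially nonincreasing and $\ell\in\{1,p\}$, integration along segments gives
\begin{equation}\label{segment}
\int_{B\times B}\min\{\eta(x),\eta(y)\}(Qf)^\ell\dpi\le c\int_B\eta|Df|^\ell\dx .
\end{equation}
In symmetric double integrals we may assume that $\eta(x)\ge\eta(y)$, and we then write
\begin{equation}\label{product}
\delta(\eta f)=\min\{\eta(x),\eta(y)\}\,\delta f+f(x)\,\delta\eta .
\end{equation}
By \eqref{A}, the map $A$ is a homeomorphism of $\rn$ and
\begin{equation}\label{mono}
|A(z_1)-A(z_2)|\approx(|z_1|+|z_1-z_2|)^{p-2}|z_1-z_2|\approx\frac{(A(z_1)-A(z_2))\cdot(z_1-z_2)}{|z_1-z_2|}.
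\end{equation}
The same holds for $J$, with $q$ in place of $p$. We refer to \cite{DPV} for the Sobolev and Morrey inequalities in $W^{s,q}$. The tail space $L^{q-1}_{sq}$ is $L^{q-1}(\rn,(1+|y|)^{-n-sq}\dy)$.

\subsection{Weak solutions and SOLA}
It is convenient to allow constants $a,b>0$ in the equation:
\begin{equation}\label{eqab}
-a\dv A(Du)+b\cL u=\mu .
\end{equation}
The corresponding energy is $\cE(f;B)=a\int_B|Df|^p\dx+b\int_{B\times B}(Qf)^q\dpi$.

\begin{defi}
Let $\mu\in L^\infty_{\loc}(\Omega)$. A weak solution to \eqref{eqab} is a function $u\in W^{1,p}_{\loc}(\Omega)\cap W^{s,q}_{\loc}(\Omega)\cap L^{q-1}_{sq}$ such that
\[ a\int A(Du)\cdot D\varphi\dx+\frac b2\iint J(\delta u)\,\delta\varphi\,K\dx\dy=\int\varphi\mu\dx\qquad\text{for all }\varphi\in C_0^\infty(\Omega). \]
\end{defi}

By mollification, every $\varphi\in W^{1,p}(\rn)\cap W^{s,q}(\rn)$ with compact support in $\Omega$ is an admissible test function. We denote by $X_0(\mathcal O)$ the space of functions in $W^{1,p}(\rn)\cap W^{s,q}(\rn)$ that vanish outside $\mathcal O$.

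\begin{defi}\label{def:sola}
Let $u\in L^{q-1}_{sq}$ satisfy $T_tu\in W^{1,1}_{\loc}(\Omega)$ for all $t>0$, and define $Du$ by $DT_tu=\chi_{\{|u|<t\}}Du$. We call $u$ a SOLA to \eqref{eq} if there are weak solutions $u_j$ with data $\mu_j\in L^\infty_{\loc}(\Omega)$ such that
\[ u_j\to u\ \text{in }L^{q-1}_{sq},\qquad A(Du_j)\to A(Du)\ \text{in }L^1_{\loc}(\Omega),\qquad \mu_j\to\mu\ \text{in distributions}, \]
and $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for every ball $B\Subset\Omega$.
\end{defi}

The SOLA of \cite{BS,CSYZ} satisfy this definition, up to a factor $2$ in the kernel. Existence is discussed in Remark~\ref{rem:exist}.

We use the following scaling repeatedly. If $u$ solves \eqref{eqab} and $r,\omega,\Lambda>0$, then $\tilde u(x)=(u(x_0+rx)-k)/\omega$ solves an equation of the same form with
\begin{equation}\label{scaling}
\tilde a=\frac a\Lambda\Big(\frac\omega r\Big)^{p-1},\qquad \tilde b=\frac{b\,r^\gamma}\Lambda\Big(\frac\omega r\Big)^{q-1},\qquad \tilde\mu(x)=\frac r\Lambda\,\mu(x_0+rx).
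\end{equation}
The new field $(\omega/r)^{1-p}A(\omega z/r)$ and the new kernel $r^{n+sq}K(x_0+rx,x_0+ry)$ satisfy \eqref{A} and \eqref{K} with the same constants, and $\Theta$ is preserved. The class of equations is also invariant under $u\mapsto-u$.

\subsection{Auxiliary results}
The first lemma follows from \cite[Theorem~3.3]{DM10} and \cite[Theorem~3.1]{DM11} by Campanato's criterion; see also \cite[Section~2]{DZ}. The second is the Lipschitz truncation lemma \cite{DSV}, in which $\mathcal M$ is the maximal operator.

\begin{lem}\label{lem:Aharm}
There is $\alpha_A=\alpha_A(\data)\in(0,1)$ such that every solution $w\in W^{1,p}(B_r)$ of $\dv A(Dw)=0$ satisfies $\osc_{B_\rho}Dw\le c(\rho/r)^{\alpha_A}\fint_{B_r}|Dw-\xi|\dx$ for all $\rho\le r/2$ and $\xi\in\rn$.
\end{lem}

\begin{lem}\label{lem:lip}
Let $B$ be a ball, $\psi\in W_0^{1,p}(B)$ and $\ell>0$. There is $\psi_\ell\in W^{1,\infty}_0(B)$ with $|D\psi_\ell|\le c(n)\ell$ and $D\psi_\ell=D\psi$ a.e.\ on $B\cap\{\mathcal M(\chi_B|D\psi|)\le\ell\}$.
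\end{lem}

Next comes a version of the estimates of \cite{BG,BBGGPV}. Let $i_0=\min\{1,p-1\}$ and $i_1=\max\{1,p-1\}$. We consider increasing bijections $g$ of $[0,\infty)$ with
\begin{equation}\label{g}
g\in C^1(0,\infty),\qquad i_0\le tg'(t)/g(t)\le i_1,\qquad\text{and we set }G(t)=tg(t).
\end{equation}

\begin{lem}\label{lem:BG}
There is $\ve_0=\ve_0(\data)>0$ with the following property. Let $B=B_\rho$ with $\frac12\le\rho\le1$, let $Y>0$, and let $0$ be a median of $w$ in $B_{1/2}$. Let $S\subset B$ and $S'\subset B\times B$ be measurable.
\begin{enumerate}[(i)]
\item If $w\in W^{1,p}(B)$ and $\int_BG(|DT_tw|)\dx\le tY$ whenever $g(t)\ge Y$, then
\[ \int_S\big[g(|w|)+g(|Dw|)\big]\dx\le cY|S|^{\ve_0}. \]
\item If $b\int_{B\times B}(QT_tw)^q\dpi\le tY$ for all $t>0$, then
\[ b\int_S|w|^{q-1}\dx\le cY|S|^{\ve_0}\qquad\text{and}\qquad b\int_{S'}(Qw)^{q-1}\dpi\le cY\pi(S')^{\ve_0}. \]
\end{enumerate}
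\end{lem}

\begin{proof}
(i) Let $z=T_tw_\pm$ and $\chi=n/(n-1)$. The function $G(z)$ vanishes on a fixed portion of $B$. Hence the Sobolev--Poincar\'e inequality gives
\[ \|G(z)\|_{L^\chi(B)}\le c\int_Bg(z)|Dz|\dx\le\ve\int_BG(z)\dx+c_\ve\int_BG(|Dz|)\dx . \]
We absorb the first term and obtain $|\{|w|\ge t\}|\le c(Y/g(t))^\chi$. Fix $e\in(0,1)$ with $\chi(1-e)>1$. For $\zeta\ge1$, define $\ell$ and $t$ by $g(\ell)=\zeta Y$ and $g(t)=\zeta^{1-e}Y$. Then $t\le\zeta^{-e/i_1}\ell$, so
\[ |\{|Dw|>\ell\}|\le|\{|w|\ge t\}|+\frac{tY}{G(\ell)}\le c\zeta^{-\chi(1-e)}+\zeta^{-1-e/i_1}. \]
Thus $g(|w|)/Y$ and $g(|Dw|)/Y$ are bounded in a weak $L^{1+\ve}$ space, which gives (i).

(ii) Repeat the argument with $g(t)=bt^{q-1}$. The fractional Sobolev--Poincar\'e inequality gives the bound for $|\{|w|\ge t\}|$ with some $\chi>1$. Then use $\pi(\{Qw>\ell\})\le c|\{|w|\ge t\}|+tY/(b\ell^q)$.
\end{proof}

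\begin{rem}\label{rem:exist}
If $\Omega$ is bounded and $\mu$ is finite, there is a SOLA vanishing outside $\Omega$. Indeed, let $\mu_j$ be mollifications of $\mu$, and let $u_j\in X_0(\Omega)$ be the solutions given by the theory of monotone operators. Testing with $T_tu_j$ gives $\cE(T_tu_j;\rn)\le ct|\mu|(\Omega)$. By Lemma~\ref{lem:BG}, suitably rescaled, $|u_j|^{q-1}$ and $|Du_j|^{p-1}$ are equi-integrable. By Rellich's theorem for the truncations, a subsequence of $u_j$ converges in measure. Testing with $T_t(u_i-u_j)$ gives
\[ \int_{\{|u_i-u_j|<t\}}(A(Du_i)-A(Du_j))\cdot(Du_i-Du_j)\dx\le2t|\mu|(\Omega). \]
Hence $Du_j$ is Cauchy in measure, and Vitali's theorem yields the required convergences.
\end{rem}

\section{Uniform H\"older regularity for homogeneous mixed equations}\label{sec:holder}

In this section $v$ is a weak solution to
\begin{equation}\label{hom}
-a\dv A(Dv)+b\cL v=0,
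\end{equation}
and \emph{no constant depends on $a$ or $b$}. After each rescaling we normalize $a+b=1$. We set
\[ \cT(f;x_0,r)=\Big(r^{sq}\int_{\rn}\frac{|f(y)|^{q-1}}{(r+|y-x_0|)^{n+sq}}\dy\Big)^{\frac1{q-1}}. \]

\subsection{Measurable kernels}
We adapt De Giorgi's method in the nonlocal form of \cite{DKP,Coz}. The point is uniformity in $a$ and $b$.

\begin{lem}\label{lem:cacc}
Let $\frac12\le\rho<\rho'\le4$, let $v$ solve \eqref{hom} near $\overline B_{\rho'}$, and let $w=(v-k)_+$. Then
\begin{multline*}
\cE(w;B_\rho)+b\int_{B_\rho}w\dx\int_{B_\rho}(k-v)_+^{q-1}\dy\\
\le\frac c{(\rho'-\rho)^{n+p+q}}\bigg[\int_{B_{\rho'}}(aw^p+bw^q)\dx+b\int_{B_{\rho'}}w\dx\int_{\rn\setminus B_{\rho'}}\frac{w^{q-1}}{|y|^{n+sq}}\dy\bigg].
\end{multline*}
\end{lem}

\begin{proof}
Test with $\varphi=\eta^{p+q}w$, where $\eta$ is a cut-off function between $B_\rho$ and $B_{(\rho+\rho')/2}$. Young's inequality gives $A(Dv)\cdot D\varphi\ge c^{-1}\eta^{p+q}|Dw|^p-cw^p|D\eta|^p$. Let $x,y\in B_{\rho'}$ with $v(x)\ge v(y)$. If $w(y)=0$, then
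\[ J(\delta v)\delta\varphi\ge\tfrac12\eta(x)^{p+q}\big[w(x)^q+w(x)(k-v(y))_+^{q-1}\big]. \]
If $w(y)>0$, then Young's inequality gives
\[ J(\delta v)\delta\varphi\ge\tfrac12\max\{\eta(x),\eta(y)\}^{p+q}|\delta w|^q-cw(x)^q|\delta\eta|^q. \]
Finally, if $y\notin B_{\rho'}$, then $J(\delta v)\delta\varphi\ge-w(y)^{q-1}\varphi(x)$. Integrating these inequalities proves the lemma.
\end{proof}

\begin{lem}\label{lem:DG}
For every $H\ge1$ there is $\ve_H\in(0,1)$ with the following property. Let $v$ solve \eqref{hom} near $\overline B_1$, and let $w=(v-k)_+/\omega$ with $\omega>0$. If $\int_{B_1}(w^p+w^q)\dx\le\ve_H$ and $\int_{\rn\setminus B_1}w^{q-1}|y|^{-n-sq}\dy\le H$, then $w\le1$ in $B_{1/2}$.
\end{lem}

\begin{proof}
By scaling, assume $k=0$ and $\omega=1$. Put $\rho_j=\frac12+2^{-j-1}$, $w_j=(v-1+2^{-j})_+$ and $Y_j=\int_{B_{\rho_j}}(aw_j^p+bw_j^q)\dx$. On $S_j=B_{\rho_j}\cap\{w_{j+1}>0\}$ we have $w_j\ge2^{-j-1}$. Since $a+b=1$, it follows that $|S_j|+\int_{S_j}w_j\dx\le C^{j+1}Y_j$. Lemma~\ref{lem:cacc} then gives $\cE(w_{j+1};B_{\rho_{j+1}})\le C^{j+1}Y_j$, where $C=C(\data,H)$. We apply the Sobolev inequality of $W^{1,p}$ to the first term of $Y_{j+1}$, and that of $W^{s,q}$ to the second. For some $\ve=\ve(\data)>0$ this gives
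\[ Y_{j+1}\le c|S_j|^\ve\big[\cE(w_{j+1};B_{\rho_{j+1}})+Y_j\big]\le C^{j+1}Y_j^{1+\ve}. \]
Hence $Y_j\to0$ if $\ve_H$ is small.
\end{proof}

\begin{prop}\label{prop:holder0}
There is $\alpha_0=\alpha_0(\data)\in(0,1)$, with $\alpha_0(q-1)<sq$, such that every solution to \eqref{hom} in $B_r(x_0)$ satisfies, for $\alpha=\alpha_0$ and all $k\in\mathbb{R}$,
\begin{equation}\label{holder}
\sup_{B_{3r/4}}|v-k|+r^\alpha[v]_{C^\alpha(B_{r/2})}\le c\,\cT(v-k;x_0,r).
\end{equation}
\end{prop}

\begin{proof}
Assume $x_0=0$, $r=1$, $k=0$ and $\cT(v;0,1)=1$.

\emph{Step 1: boundedness.} Let $\bar p=\max\{p,q\}$. Lemma~\ref{lem:DG}, applied to $\pm v$ on $B_d(x)\subset B_{7/8}$, gives
\[ \sup_{B_{d/2}(x)}|v|\le c\Big(\fint_{B_d(x)}|v|^{\bar p}\dy\Big)^{1/\bar p}+cd^{-n/(q-1)}. \]
In particular $v$ is locally bounded. Since $\int_{B_1}|v|^{q-1}\le c$, Young's inequality yields
\[ \sup_{B_\rho}|v|\le\tfrac12\sup_{B_{\rho+d}}|v|+cd^{-n/(q-1)}\qquad\text{for }\tfrac34\le\rho<\rho+d\le\tfrac78 . \]
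The iteration lemma \cite[Lemma~6.1]{Giu} gives $\osc_{B_{3/4}}v\le c_0$ and $\sup_{B_{3/4}}|v|\le c_0$.

\emph{Step 2: reduction of the supremum.} We claim that there is $d_0=d_0(\data)>0$ such that any solution $z$ near $\overline B_2$ with
\[ z\le1\ \text{in }B_2,\qquad |B_1\cap\{z\le\tfrac12\}|\ge\tfrac12|B_1|,\qquad \int_{\rn\setminus B_2}\frac{(z-1)_+^{q-1}}{|y|^{n+sq}}\dy\le d_0^{q-1} \]
satisfies $z\le1-d_0$ in $B_{1/2}$. Put $t_j=2^{-j}$, $w_j=(z-1+t_j)_+$ and $A_j=|B_1\cap\{w_j>0\}|$. Let $d_0=t_{2I+1}$, where the integer $I\ge2$ is to be chosen. For $I\le j<2I$, Lemma~\ref{lem:cacc} gives
\[ a\int_{B_1}|Dw_j|^p\dx+b\,t_jA_{j+1}\le c(at_j^p+bt_j^q). \]
If $at_j^p\le bt_j^q$ for one such $j$, then $A_{2I}\le c2^{-I(q-1)}$. Otherwise $\int_{B_1}|Dw_j|^p\le ct_j^p$ for all such $j$. Poincar\'e's inequality for $\min\{w_j,t_{j+1}\}$ then gives $A_{j+1}\le c(A_j-A_{j+1})^{1-1/p}$, and summing in $j$ gives $A_{2I}\le cI^{-(1-1/p)}$. In both cases $A_{2I}$ is small for large $I$. The function $w_{2I}/d_0$ is at most $2$ in $B_2$, and its tail is bounded independently of $I$. So Lemma~\ref{lem:DG} proves the claim.

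\emph{Step 3: iteration.} Fix $x\in B_{1/2}$. Let $r_j=4^{-j}r_0$, where $r_0$ is a small power of $1/4$, and let $\omega_j=c_0(1-d)^j$ with $0<d\le d_0$. We show that $\osc_{B_{r_j}(x)}v\le\omega_j$. This is clear for $j\le0$ with $r_j\le1/4$. Suppose it holds up to some $j\ge0$, and rescale $B_{r_j}(x)$ to $B_2$. One of the functions $(v-\inf_{B_{r_j}(x)}v)/\omega_j$ and $(\sup_{B_{r_j}(x)}v-v)/\omega_j$ satisfies the first two conditions of Step 2. The integral in the third condition is at most
\[ c\sum_{i\ge1}4^{-isq}\big((1-d)^{-i}-1\big)^{q-1}+cr_0^{sq}\big(4^{-sq}(1-d)^{1-q}\big)^j . \]
This is less than $d_0^{q-1}$ if $d$ and $r_0$ are small. Step 2 gives the bound for $j+1$, and \eqref{holder} follows.
\end{proof}

\subsection{Almost translation invariant kernels}
Fix $\alpha\in(0,1)$ such that
\begin{equation}\label{sigma}
\sigma:=sq-\alpha(q-1)\in(0,1).
\end{equation}

\begin{lem}\label{lem:count}
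For every $H\ge1$ there is $R=R(\data,\alpha,H)\ge8$ with the following property. Let $v$ solve \eqref{hom} in $B_{4R}$, let $\Theta(B_{4R})\le R^{-\sigma}$, and suppose that
\begin{equation}\label{counthyp}
|v(x)-v(y)|\le\max\{1,|x-y|\}^\alpha\ \text{ in }B_{4R},\qquad \int_{\rn\setminus B_{4R}}\frac{|v(y)-v(0)|^{q-1}}{|y|^{n+sq}}\dy\le HR^{-\sigma}.
\end{equation}
Then $|v(h)-v(0)|\le\frac12$ whenever $|h|\le1$.
\end{lem}

\begin{proof}
Here $c$ may depend on $H$, but not on $R$. By \eqref{counthyp},
\begin{equation}\label{far}
\int_{\{|y-x|>\rho\}}\frac{|\delta v|^{q-1}}{|x-y|^{n+sq}}\dy\le c\rho^{-\sigma}\qquad\text{for }x\in B_{2R+2},\ 1\le\rho\le R .
\end{equation}
Proposition~\ref{prop:holder0} and Lemma~\ref{lem:cacc} therefore give
\begin{equation}\label{near}
[v]_{C^{\alpha_0}(B_2(z))}+\cE(v;B_2(z))\le c\qquad\text{for }z\in B_{2R+1}.
\end{equation}
Let $v_h=v(\cdot+h)$ and $w=v_h-v$. By symmetry it suffices to prove $w(0)\le\frac12$. Fix an integer $I>n/\sigma$. For $0\le j\le I$ put
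\[ k_j=\frac14+\frac j{4I},\qquad R_j=2R-\frac{jR}I,\qquad Z_j=\{x\in B_{R_j}:w(x)>k_j\}. \]
Let $n_j$ be the largest cardinality of a subset of $Z_j$ whose points have mutual distances at least $1$. Then $Z_j$ is covered by $n_j$ unit balls centred in $Z_j$. We claim that, for large $R$,
\begin{equation}\label{claim}
n_{j+1}\le cR^{-\sigma}n_j .
\end{equation}
Since $n_0\le cR^n$, this gives $n_I\le cR^{n-I\sigma}<1$ for large $R$. Thus $Z_I$ is empty, and $w(0)\le k_I=\frac12$.

To prove \eqref{claim}, let $d=1/(8I)$ and $\phi(t)=\min\{(t-k_j)_+,d\}$. Take a cut-off function $\eta$ supported in $B_{R_j}$, with $\eta=1$ on $B_{R_{j+1}+R/(2I)}$ and $|D\eta|\le c/R$. The function $v_h$ solves \eqref{hom} with the kernel $K_h(x,y)=K(x+h,y+h)$. We test the equations for $v_h$ and $v$ with $\varphi=\eta\phi(w)$, subtract, and use \eqref{product}. The quantity
\[ \mathcal G=a\int\eta\phi'(w)(A(Dv_h)-A(Dv))\cdot Dw\dx+b\iint\min\{\eta(x),\eta(y)\}(J(\delta v_h)-J(\delta v))\,\delta\phi(w)\,K\dx\dy \]
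has nonnegative integrands and satisfies
\begin{align*}
\mathcal G\le{}&\frac{ca}R\int_{Z_j}(|Dv|^{p-1}+|Dv_h|^{p-1})\dx+cb\int_{Z_j}\int_{\rn}\frac{|\delta v|^{q-1}+|\delta v_h|^{q-1}}{|x-y|^{n+sq}}\min\Big\{1,\frac{|x-y|}R\Big\}\dy\dx\\
&+cb\int_{Z_j}\int_{\rn}|\delta v_h|^{q-1}|\delta\varphi|\,|K_h-K|\dy\dx .
\end{align*}
By \eqref{near}, the first term and the part $|x-y|\le1$ of the second are at most $cn_j/R$. By \eqref{far} and a dyadic sum, the rest of the second term is at most $cR^{-\sigma}n_j$. In the third term we split the range of $|x-y|$ in three.
\begin{itemize}
\item For $|x-y|\le1$, use the bound on $\Theta$, the inequality $|\delta\varphi|\le|\delta v|+|\delta v_h|+c|x-y|$, and \eqref{near}.
\item For $1<|x-y|\le R$, use the bound on $\Theta$ and \eqref{far} with $\rho=1$.
\item For $|x-y|>R$, use \eqref{K} and \eqref{far} with $\rho=R$.
\end{itemize}
Altogether, $\mathcal G\le cR^{-\sigma}n_j$.

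We now bound $\mathcal G$ from below. Fix an integer $M$ with $M^{\alpha-1}\le\frac18$, and let $x_*\in Z_{j+1}$. Since
\[ \sum_{i=0}^{M-1}w(x_*+ih)=v(x_*+Mh)-v(x_*)\le M^\alpha, \]
some point $y_*=x_*+ih$ has $w(y_*)\le\frac18$. On the other hand, $w(x_*)>k_j+2d$. By \eqref{near} there is $\rho\in[1/c,1]$ such that $\phi(w)=d$ on $B_\rho(x_*)$ and $\phi(w)=0$ on $B_\rho(y_*)$. Both balls lie in $B_*=B_{M+1}(x_*)$, where $\eta=1$ if $R\ge2I(M+1)$.

Suppose $b\ge\frac12$. On $B_\rho(x_*)\times B_\rho(y_*)$ we have $\delta v_h-\delta v=\delta w\ge d$ and $|\delta v|\le c$. So $B_*\times B_*$ contributes at least $1/c$ to $\mathcal G$.

Suppose $a\ge\frac12$. Poincar\'e's inequality gives $\int_{B_*}|D\phi(w)|\dx\ge1/c$, and \eqref{near} gives $\int_{B_*}(|Dv|+|Dv_h|)^p\dx\le c$. By \eqref{mono} and H\"older's inequality, $B_*$ contributes at least $1/c$ to the first integral in $\mathcal G$.

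For separated points $x_*$ the balls $B_*$ have bounded overlap. Hence $\mathcal G\ge n_{j+1}/c$, which proves \eqref{claim}.
\end{proof}

\begin{prop}\label{prop:holder}
Let $\alpha$ satisfy \eqref{sigma}. There is $\Theta_0=\Theta_0(\data,\alpha)>0$ such that \eqref{holder} holds with this $\alpha$ whenever $\Theta(B_r(x_0))\le\Theta_0$.
\end{prop}

\begin{proof}
Normalize as in Proposition~\ref{prop:holder0}, so that $|v|\le c_0$ in $B_{3/4}$. Take $R$ from Lemma~\ref{lem:count} with $H=1+n|B_1|/\sigma$, and let $\Theta_0=R^{-\sigma}$. Put $r_i=2^{-i}/(40R)$, $\rho_0=\frac34$ and $\rho_{i+1}=\rho_i-4Rr_i$. Then $\rho_i>\frac12$ for all $i$. It suffices to show that, for a large constant $M$ and all $i$,
\begin{equation}\label{ind}
|v(x)-v(y)|\le M\max\{r_i,|x-y|\}^\alpha\qquad\text{for }x,y\in B_{\rho_i}.
\end{equation}
For $i=0$ this holds if $M\ge2c_0r_0^{-\alpha}$. Assume it up to $i$, and let $z\in B_{\rho_{i+1}}$. We have $B_{4Rr_l}(z)\subset B_{\rho_l}$ for $l\le i$. Hence $|v(y)-v(z)|\le M|y-z|^\alpha$ whenever $4Rr_i\le|y-z|<\frac1{10}$. Therefore $\tilde v(x)=v(z+r_ix)/(Mr_i^\alpha)$ satisfies the first condition in \eqref{counthyp}, and the integral in the second is at most
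\[ \frac{n|B_1|}\sigma(4R)^{-\sigma}+cr_i^\sigma M^{1-q}\le HR^{-\sigma} \]
if $M$ is large. Lemma~\ref{lem:count} gives $|v(y)-v(z)|\le\frac12Mr_i^\alpha\le Mr_{i+1}^\alpha$ for $|y-z|\le r_i$. Together with \eqref{ind} for $i$, this proves \eqref{ind} for $i+1$.
\end{proof}

\section{Excess decay estimates for measure data mixed problems}\label{sec:decay}

Until Section~\ref{sec:sola}, $u$ is a weak solution to \eqref{eq} and $B_r=B_r(x_0)\Subset\Omega$. Besides \eqref{PPsi}, we use
\begin{gather*}
N(r)=r^{1-n}\int_{B_r}\int_{\rn}\frac{|\delta u|^{q-1}}{|x-y|^{n+sq}}\min\Big\{1,\frac{|x-y|}r\Big\}\dy\dx,\qquad F(r)=P(r)+N(r),\\
E(r)=\fint_{B_r}|A(Du)-(A(Du))_{B_r}|\dx,\qquad m(r)=\frac{|\mu|(\overline B_r)}{r^{n-1}} .
\end{gather*}
For equation \eqref{eqab} we include the factor $a$ in $P$ and $E$, and the factor $b$ in $N$ and $\Psi$. Then the scaling \eqref{scaling} divides all these quantities by $\Lambda$. So in the proofs we may take $x_0=0$ and $r=1$, with general $a,b$. Taking $k=u(x)$ in $\Psi$ and averaging over $x\in B_r$ gives $\Psi(r)\le cN(r)$. Also, each of these quantities at radius $\tau r$, $\tau\in(0,1)$, is at most $c_\tau$ times its value at radius $r$.

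\subsection{Bounds for the flux}
For $\frac12\le\rho\le1$ let
\[ X(\rho)=\int_{B_\rho}\bigg(a|Du|^{p-1}+b\int_{\rn}\frac{|\delta u|^{q-1}\min\{1,|x-y|\}}{|x-y|^{n+sq}}\dy\bigg)\dx\approx F(\rho). \]
Let $\frac12\le\rho<\rho'\le1$, and let $\eta$ be a cut-off function between $B_\rho$ and $B_{\rho'}$. Test with $\eta T_t(u-k)$, and use \eqref{product} together with $J(\delta u)\,\delta T_t(u-k)\ge|\delta T_t(u-k)|^q$. This gives
\begin{equation}\label{trunc}
\cE(T_t(u-k);B_\rho)\le\frac{ct}{\rho'-\rho}\big[X(\rho')+m(1)\big]\qquad\text{for all }t>0,\ k\in\mathbb{R}.
\end{equation}

\begin{lem}\label{lem:flux}
We have $F(r/2)\le c[\mathcal P+\Psi(r)+m(r)]$, where $\mathcal P$ is any one of
\[ P(r),\qquad \inf_k\fint_{B_r}\Big|\frac{u-k}r\Big|^{p-1}\dx,\qquad \big(r^{-\gamma}\Psi(r)\big)^{\frac{p-1}{q-1}} . \]
\end{lem}

\begin{proof}
Let $\frac12\le\rho<\rho'\le1$, $d=(\rho'-\rho)/2$ and $B=B_{\rho+d}$. By \eqref{trunc}, $\cE(T_t(u-k);B)\le tY$ with $Y=c[X(\rho')+m(1)]/d$. Let $e\in\{p-1,q-1\}$, $k\in\mathbb{R}$ and $\omega=(\fint_{B_1}|u-k|^e\dx)^{1/e}$. We claim that, for some $\ve_1=\ve_1(\data)>0$ and all $\vt\in(0,1)$,
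\begin{equation}\label{interp}
a\int_B|Du|^{p-1}\dx\le c\vt^{\ve_1}Y+c\vt^{-3p}a\omega^{p-1},\qquad b\int_{B\times B}(Qu)^{q-1}\dpi\le c\vt^{\ve_1}Y+c\vt^{-3q}b\omega^{q-1}.
\end{equation}
Define $\ell$ by $a\ell^{p-1}=\vt Y$, and let $t=\vt^2\ell$. If $\omega>\vt t$, then $Y\le\vt^{-3p}a\omega^{p-1}$, and Lemma~\ref{lem:BG}(i) with $S=B$ gives the first inequality. Otherwise $S=B\cap\{|Du|>\ell\}$ satisfies
\[ |S|\le|B\cap\{|u-k|\ge t\}|+\frac{tY}{a\ell^p}\le c\vt^e+\vt . \]
By Lemma~\ref{lem:BG}(i), the integral is then at most $c\vt Y+cY|S|^{\ve_0}$, as required. The second inequality follows in the same way from Lemma~\ref{lem:BG}(ii).

In the second inequality we take $e=q-1$ and the optimal $k$ for $\Psi(1)$, so that $b\omega^{q-1}\le c\Psi(1)$. We bound the local integral either by $cP(1)$ or by \eqref{interp}. The pairs with $y\notin B$ contribute at most $cd^{-n-sq}\Psi(1)$ to $X(\rho)$. Choosing $\vt^{\ve_1}$ to be a small multiple of $d$, we get
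\[ X(\rho)\le\tfrac12X(\rho')+cd^{-c}\big[\mathcal P+\Psi(1)+m(1)\big], \]
where $\mathcal P$ is $P(1)$ or $a\omega^{p-1}$. Now apply \cite[Lemma~6.1]{Giu} and scale back. The third choice of $\mathcal P$ comes from $e=q-1$.
\end{proof}

\subsection{Tail estimates}

\begin{lem}\label{lem:tail}
Let $\alpha=\alpha_0$, or let $\alpha$ satisfy \eqref{sigma} and $\Theta(B_r)\le\Theta_0(\data,\alpha)$. Then, for $\tau\in(0,1)$,
\begin{equation}\label{tail}
\Psi(\tau r)\le c\tau^{1-sq+\alpha(q-1)}\Psi(r)+c_\tau m(r).
\end{equation}
If $sq>n$, then for every kernel satisfying \eqref{K} we also have
\begin{equation}\label{morrey}
\Psi(\tau r)\le c\tau^{1-n}\big[F(r)+m(r)\big].
\end{equation}
\end{lem}

\begin{proof}
Divide the equation so that $b=1$, and assume that $k=0$ is optimal in $\Psi(1)$. Let $B=B_{1/2}$. By the theory of monotone operators, there is a solution $v\in u+X_0(B)$ to \eqref{hom} in $B$. Put $h=u-v$ and test the difference of the equations with $T_th/t$. All integrands on the left are nonnegative. We keep only the pairs in $B\times(B_1\setminus B)$, where $h(y)=0$, and let $t\to0$:
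\[ \int_B\int_{B_1\setminus B}\big|J(\delta u)-J(\delta u-h(x))\big|\dy\dx\le cm(1). \]
By \eqref{mono} for $J$, we have $|h|^{q-1}\le\ve|z|^{q-1}+c_\ve|J(z)-J(z-h)|$ for all real $z,h$ and all $\ve\in(0,1)$. Hence
\[ \int_B|h|^{q-1}\dx\le c\ve\Psi(1)+c_\ve m(1),\qquad \cT^{q-1}:=\cT(v;0,\tfrac12)^{q-1}\le c[\Psi(1)+m(1)]. \]
By Proposition~\ref{prop:holder0} or~\ref{prop:holder}, $|v(0)|\le c\cT$ and $|v(y)-v(0)|\le c\cT|y|^\alpha$ in $B_{1/4}$. We take $k=v(0)$ in $\Psi(\tau)$. Since $\alpha(q-1)<sq$, we get
\[ \Psi(\tau)\le c\tau^{1-n-sq}\int_B|h|^{q-1}\dx+c\tau^{1-sq+\alpha(q-1)}\cT^{q-1}. \]
The choice $\ve=\tau^{n+\alpha(q-1)}$ gives \eqref{tail}.

If $sq>n$, then $u$ is continuous. Let $y\in B$ and $t=|u(y)-u(0)|$. Morrey's inequality for $T_t(u-u(0))$ and \eqref{trunc} give $t^q\le c|y|^{sq-n}\,t\,[F(1)+m(1)]$. That is,
\[ |u(y)-u(0)|^{q-1}\le c|y|^{sq-n}[F(1)+m(1)]. \]
Take $k=u(0)$ in $\Psi(\tau)$. The integral over $B$ is at most $c\tau^{1-n}[F(1)+m(1)]$. The integral over $\rn\setminus B$ is at most $c\tau[F(1)+m(1)]$. This proves \eqref{morrey}.
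\end{proof}

\begin{lem}\label{lem:N}
There is $\theta=\theta(\data)\in(0,1)$ such that, if $F(r)+m(r)\le\Lambda$ and $\tau\le\frac14$, then
\[ N(\tau r)\le c\tau\Psi(r)+c_\tau\Big(r^\gamma\Lambda^{\frac{q-p}{p-1}}\Big)^\theta\Lambda . \]
\end{lem}

\begin{proof}
Use \eqref{scaling} with $\omega=r\Lambda^{1/(p-1)}$. Then $a=1$, $b=r^\gamma\Lambda^{(q-p)/(p-1)}$ and $F(1)+m(1)\le1$. The claim is trivial if $b\ge1$, so let $b<1$. Let $B=B_{1/2}$, and assume that $0$ is a median of $u$ in $B$. By \eqref{trunc}, \eqref{segment} and Lemma~\ref{lem:BG}(i), for every $\ell>0$,
\[ \pi\big((B\times B)\cap\{Qu>\ell\}\big)\le c|B\cap\{|u|\ge\ell\}|+c\ell^{-p}\int_B|DT_\ell u|^p\dx\le c\ell^{1-p}. \]
So Lemma~\ref{lem:BG}(ii), with the choice $\ell^{q-1}=b^{-1/2}$, gives
\[ Z:=b\int_{B\times B}(Qu)^{q-1}\dpi\le cb\ell^{q-1}+c\ell^{-(p-1)\ve_0}\le cb^\theta . \]
The pairs with $y\in B$ contribute at most $\tau^{-n}Z$ to $N(\tau)$. If $k$ is optimal in $\Psi(1)$, the other pairs contribute at most $c\tau\Psi(1)+c\tau b\fint_{B_\tau}|u-k|^{q-1}\dx$. Comparing $u(x)$ with $u(y)$ and averaging over $y\in B$ gives $b\fint_{B_\tau}|u-k|^{q-1}\dx\le c\tau^{-n}Z+c\Psi(1)$. The lemma follows.
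\end{proof}

\subsection{Excess decay for $A(Du)$}

\begin{lem}\label{lem:E}
There is $\tau_0=\tau_0(\data)\in(0,\frac14)$ such that, for $\tau\le\tau_0$,
\[ E(\tau r)\le\tfrac12E(r)+c_\tau\Big[m(r)+N(r)+r^\gamma P(r)^{\frac{q-1}{p-1}}\Big]. \]
\end{lem}

\begin{proof}
\emph{Step 1: normalization.} Use \eqref{scaling} with $\omega=r$ and $\Lambda=1$, so that $a=1$ and $b=r^\gamma$. Write $E=E(1)$, and define $\xi$ by $A(\xi)=(A(Du))_{B_1}$. Then $|\xi|^{p-1}\le cP(1)$. Since $E(\tau)\le2\tau^{-n}E$, it suffices to prove that $E(\tau)\le E/2$ under the assumption
\begin{equation}\label{small}
m(1)+N(1)+b|\xi|^{q-1}<\ve E,
\end{equation}
where $\ve=\ve(\data,\tau)\in(0,1)$ is to be chosen. Define $\lambda>0$ by $(|\xi|+\lambda)^{p-2}\lambda=E$, and put
\[ h=\frac{u-\xi\cdot x-\bar k}\lambda,\qquad \tA(z)=\frac{A(\xi+\lambda z)-A(\xi)}E,\qquad g(t)=\frac{(|\xi|+\lambda t)^{p-2}\lambda t}E . \]
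We choose $\bar k$ so that $0$ is a median of $h$ in $B_{1/2}$. The function $g$ satisfies \eqref{g} and $g(1)=1$. By \eqref{mono},
\[ |\tA(z)|\approx g(|z|),\qquad \tA(z)\cdot z\approx G(|z|),\qquad \int_{B_1}g(|Dh|)\dx\le c . \]
For $t=\lambda(1+|z_1|)$ we have $|\xi+\lambda z_1|+t\approx|\xi|+t$. Hence \eqref{mono} also gives
\begin{equation}\label{Ahol}
|\tA(z_1)-\tA(z_2)|\le c|z_1-z_2|^{i_0}g(1+|z_1|)\qquad\text{if }|z_1-z_2|\le1 .
\end{equation}
The equation and \eqref{small} imply
\begin{equation}\label{almost}
\Big|\int\tA(Dh)\cdot D\varphi\dx\Big|\le c\ve\|D\varphi\|_{L^\infty}\qquad\text{for }\varphi\in W_0^{1,\infty}(B_{1/2}).
\end{equation}

\emph{Step 2: the set where $|h|$ is large carries little flux.} Let $k\ge0$, $z=h-T_kh$ and $\frac12\le\rho<\rho'\le1$. Test the equation with $\eta T_tz$, where $\eta$ is a radially nonincreasing cut-off function between $B_\rho$ and $B_{\rho'}$. Now $T_tz$ is a nondecreasing function of $h$, and $\delta u-\xi\cdot(x-y)=\lambda\,\delta h$. Therefore
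\[ J(\delta u)\,\delta T_tz\ge J(\xi\cdot(x-y))\,\delta T_tz\ge-|\xi|^{q-1}|x-y|^q\,QT_tz . \]
Using \eqref{product}, \eqref{segment} and \eqref{small}, we obtain
\[ \int\eta\,G(|DT_tz|)\dx\le\frac{ct(y+\ve)}{\rho'-\rho}+c\ve\int\eta|DT_tz|\dx,\qquad y:=\int_{B_{\rho'}\cap\{|h|>k\}}g(|Dh|)\dx . \]
Let $Y=c_1(y+\ve)/(\rho'-\rho)$ with $c_1$ large, and let $g(t)\ge Y$. The last integral can be absorbed on the set $\{|DT_tz|>t\}$, and on its complement it contributes at most $c\ve t$. Thus
\begin{equation}\label{hen}
\int_{B_\rho}G(|DT_tz|)\dx\le tY\qquad\text{whenever }g(t)\ge Y .
\end{equation}
For $M\ge1$ put $\rho_j=\frac12+2^{-j-1}$, $k_j=M(1-2^{-j})$, $S_j=B_{\rho_j}\cap\{|h|>k_j\}$ and $y_j=\int_{S_j}g(|Dh|)\dx$. We apply Lemma~\ref{lem:BG}(i) to $h-T_{k_j}h$ on $B_{\rho_{j+1}}$, with $Y_j=c2^j(y_j+\ve)$. It gives
\[ |S_{j+1}|\le\frac{cY_j}{g(M2^{-j-1})}\qquad\text{and}\qquad y_{j+1}\le cY_j|S_{j+1}|^{\ve_0}. \]
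Hence $y_{j+1}\le C^{j+1}g(M)^{-\ve_0}(y_j+\ve)^{1+\ve_0}$ for some $C=C(\data)\ge2$, and $y_0\le c_2$ with $c_2\ge1$. Let $C_1=C^{1/\ve_0}$. If $M=M(\data)$ is large, then the inequalities $y_j\le c_2C_1^{-j}$ and $\ve\le C_1^{-j}$ imply $y_{j+1}\le c_2C_1^{-j-1}$. At the first $j$ with $C_1^{-j}<\ve$ we therefore have $y_j\le c_2\ve$. Put $B=B_{1/2}$ and $\bar h=T_Mh$. For large $M$, this bound and \eqref{hen} with $k=0$ give
\begin{equation}\label{barh}
\int_B|\tA(Dh)-\tA(D\bar h)|\dx\le c\ve,\qquad \int_BG(|D\bar h|)\dx\le c .
\end{equation}

\emph{Step 3: harmonic approximation.} Let $w\in\bar h+W_0^{1,p}(B)$ solve $\dv\tA(Dw)=0$. Equivalently, $\xi\cdot x+\lambda w$ is $A$-harmonic. Testing with $\psi=\bar h-w$ gives $\int_BG(|Dw|)\dx\le c$. Let $H=\mathcal M(\chi_B(|D\bar h|+|Dw|))$. The maximal theorem holds for $G$ by \eqref{g}, so
\[ \sum_{i\ge0}2^i\int_{B\cap\{H>2^i\}}g(H)\dx\le c\int_BG(H)\dx\le c . \]
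Given an integer $I\ge1$, we can therefore find $\ell\in[2^I,4^I]$ with $\ell\int_{B\cap\{H>\ell\}}g(H)\dx\le c/I$. We test \eqref{almost} and the equation for $w$ with the function $\psi_\ell$ of Lemma~\ref{lem:lip}. Using \eqref{barh}, we get
\[ \int_{B\cap\{H\le\ell\}}(\tA(D\bar h)-\tA(Dw))\cdot D\psi\dx\le c4^I\ve+\frac cI . \]
Let $\vt\in(0,1)$. On $\{H\le\ell\}$ we use \eqref{Ahol} where $|D\psi|\le\vt$, and \eqref{mono} where $|D\psi|>\vt$. On $\{H>\ell\}$ we use the choice of $\ell$. This yields
\[ \int_B|\tA(Dh)-\tA(Dw)|\dx\le c\vt^{i_0}+\frac c\vt\Big(4^I\ve+\frac1I\Big). \]
Choosing $\vt$, then $I$, then $\ve$, we make the right-hand side smaller than $\tau^{n+1}$.

\emph{Step 4: decay.} Since $g(1)=1$, we have $\int_B|Dw|\dx\le c$. Lemma~\ref{lem:Aharm} gives $|Dw|\le c$ in $B_{1/4}$ and $\osc_{B_\tau}Dw\le c\tau^{\alpha_A}$. By \eqref{Ahol}, $\osc_{B_\tau}\tA(Dw)\le c\tau^{i_0\alpha_A}$ for small $\tau$. Hence $E(\tau)\le c(\tau^{i_0\alpha_A}+\tau)E\le E/2$ if $\tau\le\tau_0$.
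\end{proof}

\subsection{Estimates for SOLA}\label{sec:sola}
Let $u$ be a SOLA with approximations $u_j$. On balls compactly contained in $\Omega$, the quantities $P$, $E$ and $\Psi$ of $u_j$ converge to those of $u$, and $\limsup_jm_j(r)\le m(r)$. By Lemma~\ref{lem:flux}, the quantities $F$ of $u_j$ stay bounded on small balls. By \eqref{trunc} and Lemma~\ref{lem:BG}, the functions $|u_j|^{p-1}$ are then locally equi-integrable. So are the functions $(Qu_j)^{q-1}$, near the diagonal and with respect to $\pi$. Vitali's theorem and the convergence in $L^{q-1}_{sq}$ show that $N$ and the means of $|u_j-k|^{p-1}$ converge as well. Hence $u$ is a distributional solution, and Lemmas~\ref{lem:flux}--\ref{lem:E} hold for $u$.

\section{Proof of the potential estimates}\label{sec:proof}

\subsection{The local phase}
\begin{proof}[Proof of Theorem~\ref{theo:osc}]
Lemma~\ref{lem:flux} gives $F(R/4)+m(R/4)\le c\Lambda$. With $r_0=R/16$, Lemma~\ref{lem:N} then gives
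\begin{equation}\label{start}
N(r_0)\le c\Psi(R)+c\kappa^\theta\Lambda .
\end{equation}
Recall that $\Psi\le cN$. Fix $\tau\le\tau_0$ so small that the first term on the right in Lemma~\ref{lem:N} is at most $N(r)/2$. Put $r_i=\tau^ir_0$, and write $E_i,N_i,m_i$ for the values at radius $r_i$. Then $\sum_im_i\le c\,\cI_1^{|\mu|}(x_0,R)$.

We show by induction that $F(r_i)+m_i\le M\Lambda$ for all $i$, where $M=M(\data)$ is chosen below. Let $\bar\kappa=M^{(q-p)/(p-1)}\kappa$, and assume $\bar\kappa\le1$. If the claim holds for $i\le k$, then for these $i$ Lemmas~\ref{lem:N} and~\ref{lem:E} give
\begin{equation}\label{rec}
N_{i+1}\le\tfrac12N_i+c(\tau^{i\gamma}\bar\kappa)^\theta M\Lambda,\qquad E_{i+1}\le\tfrac12E_i+c\big[m_i+N_i+\tau^{i\gamma}\bar\kappa M\Lambda\big].
\end{equation}
Summing in $i$, we get
\begin{equation}\label{sum}
\sum_{i\le k+1}(E_i+N_i)\le c\big[E_0+N_0+\cI_1^{|\mu|}(x_0,R)+\bar\kappa^\theta M\Lambda\big].
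\end{equation}
Consecutive means of $A(Du)$ differ by at most $\tau^{-n}E_i$. So $P(r_{k+1})\le cP(r_0)+c\sum_{i\le k+1}E_i$, and therefore
\[ F(r_{k+1})+m_{k+1}\le c_*(1+\bar\kappa^\theta M)\Lambda, \]
with $c_*$ independent of $M$. We may assume that also $F(r_0)+m_0\le c_*\Lambda$. Choose $M=2c_*$, and then $\kappa_0$ so small that $\bar\kappa^\theta M\le1$. This closes the induction.

By \eqref{sum}, $\sum_iE_i<\infty$. Hence the means $(A(Du))_{B_{r_i}}$ converge, $x_0$ is a Lebesgue point of $A(Du)$, and
\[ |A(Du(x_0))-(A(Du))_{B_R}|\le cE(R)+c\sum_iE_i . \]
Both estimates of the theorem now follow from \eqref{start} and \eqref{sum}.
\end{proof}

\begin{rem}
If $p>2-1/n$, then $x_0$ is also a Lebesgue point of $Du$ in the usual sense. For $p\ge2$ this follows from \eqref{mono}. For $p<2$, the functions $Du(x_0+\rho\,\cdot)$ converge in measure to $Du(x_0)$ as $\rho\to0$. The bound on $F(r_i)$, inequality \eqref{trunc} and \cite[Lemma~4.2]{BBGGPV} show that they are bounded in weak $L^{n(p-1)/(n-1)}(B_1)$. This exponent is greater than $1$, so they converge in $L^1(B_1)$.
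\end{rem}

\subsection{The nonlocal phase}
\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $r_\lambda=\lambda^{(p-q)/\gamma}$, so that $W_\lambda(\rho)=\lambda^{p-1}(1+(\rho/r_\lambda)^\gamma)^\beta$. Define
\[ \overline W(\rho)=\begin{cases}\lambda^{p-1}\max\{1,\rho/r_\lambda\}^{\beta\gamma}&\text{if }\beta\ge0,\\ \lambda^{p-1}(\rho/r_\lambda)^{\beta\gamma}&\text{if }\beta<0.\end{cases} \]
Then $W_\lambda\le c\overline W$, and $\overline W(\tau\rho)\ge\tau^{\beta\gamma}\overline W(\rho)$ for $\tau\in(0,1)$. By \eqref{intrinsic},
\begin{equation}\label{mass}
m(\rho)\le cW_\lambda(\rho)\ \text{ for }\rho\le R/2,\qquad \cI_1^{|\mu|}(x_0,\rho)\le c\lambda^{p-1}\ \text{ for }\rho\le\min\{R,r_\lambda\}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{Psibound}
\Psi(\rho)\le c\overline W(\rho)\qquad\text{for all }\rho\le R/2 .
\end{equation}
In case (a) we have $\beta\gamma<\min\{\gamma,1\}$. So we can choose $\alpha\in(0,1)$ satisfying \eqref{sigma} and $1-sq+\alpha(q-1)>\beta\gamma$, and we take $\Theta_0=\Theta_0(\data,\alpha)$. In case (b) with $sq\le n$, the same inequality holds for $\alpha=\alpha_0$. In both cases \eqref{tail} gives, for a fixed small $\tau$,
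\[ \Psi(\tau\rho)\le\tfrac12\tau^{\beta\gamma}\Psi(\rho)+cm(\rho),\qquad\text{and hence}\qquad \frac{\Psi(\tau\rho)}{\overline W(\tau\rho)}\le\frac12\,\frac{\Psi(\rho)}{\overline W(\rho)}+c . \]
Since $\Psi(R/2)\le c\overline W(R/2)$, iteration proves \eqref{Psibound}. In case (b) with $sq>n$ we have $\beta\gamma\le1-n$. Lemma~\ref{lem:flux} gives $F(R/4)+m(R/4)\le c\overline W(R)$. Then \eqref{morrey} gives $\Psi(\rho)\le c(\rho/R)^{\beta\gamma}\overline W(R)=c\overline W(\rho)$.

\emph{Step 2.} Let $\ve\in(0,\frac14)$ be a constant to be chosen. In this step $c$ does not depend on $\ve$.

Suppose first that $R\le4\ve r_\lambda$. Then \eqref{intrinsic} gives the first hypothesis of Theorem~\ref{theo:osc} on $B_R$ with $\Lambda=c\lambda^{p-1}$, and $\kappa\le c\ve^\gamma$.

Suppose now that $r:=\ve r_\lambda<R/4$, and let $\beta_-=\max\{-\beta,0\}$. By \eqref{mass} and \eqref{Psibound}, $\Psi(2r)+m(2r)\le c\lambda^{p-1}\ve^{-\gamma\beta_-}$. The assumption $p_\beta>0$ implies $\beta_-(q-p)<p-1$, that is, $\beta_-<(1+\beta_-)\frac{p-1}{q-1}$. So Lemma~\ref{lem:flux} with the third choice of $\mathcal P$, together with \eqref{mass}, gives
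\[ \cI_1^{|\mu|}(x_0,r)+P(r)+\Psi(r)\le\Lambda:=c\lambda^{p-1}\ve^{-\gamma(1+\beta_-)\frac{p-1}{q-1}} . \]
For this $\Lambda$,
\[ r^\gamma\Lambda^{\frac{q-p}{p-1}}\le c\,\ve^{\gamma\frac{p-1-\beta_-(q-p)}{q-1}}, \]
and the exponent of $\ve$ is positive.

In both cases a small $\ve=\ve(\data,\beta)$ ensures $\kappa\le\kappa_0$. Theorem~\ref{theo:osc} then shows that $x_0$ is a Lebesgue point and that $|Du(x_0)|^{p-1}\le c\Lambda\le c_\ve\lambda^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:riesz} and Corollary~\ref{coro:explicit}]
Let $\Lambda$ be as in the corollary. We may assume that $\Lambda<\infty$; otherwise the estimates are trivial, and the Lebesgue point property follows from the case of $B_{R/2}$.

For Theorem~\ref{theo:riesz}, take $\beta=0$ and any $\lambda$ with $\lambda^{p-1}>\Lambda$. Note that $\beta_*\ge0$ exactly when $sq\le1$. For (i), use $W_\lambda(\rho)\ge\lambda^{p_\beta}\rho^{\beta\gamma}$. For (ii), take $\beta=\beta_*<0$ and use
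\[ W_\lambda(\rho)\ge W_\lambda(R)\ge2^\beta\min\{\lambda^{p-1},\lambda^{p_\beta}R^{\beta\gamma}\}\qquad\text{for }\rho\le R. \]
For (iii), use Theorem~\ref{theo:riesz} if $sq\le1$. If $sq>1$, use (ii) and the fact that $p_{\beta_*}\ge p-1$ when $q\le p$, with equality when $q=p$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:flux}, the mean of $|Du|^{p-1}$ in \eqref{riesz} can be replaced by $\inf_k\fint_{B_R}|(u-k)/R|^{p-1}\dx$. If $sq\le n$, Step 1 also works for every measurable kernel and every $\beta<\beta_*+\alpha_0(q-1)/\gamma$. This gives a gradient bound in the borderline case $sq=p\le n$, where $p_{\beta_*}=0$. It does not contradict Theorem~\ref{theo:sharp}, because $\alpha_0$ depends on $\nu$ and $L$.
\end{rem}

\subsection{Proof of the continuity criterion}
\begin{proof}[Proof of Corollary~\ref{coro:cont}]
Take $\beta=\beta_*$ or $\beta=0$, according to the assumption. For all centres $x$ in a small ball, \eqref{intrinsic} holds with the same $R$ and $\lambda$. So the proof of Theorem~\ref{theo:main} applies Theorem~\ref{theo:osc} with a radius and a $\Lambda$ that do not depend on $x$. Since $m_i\to0$ uniformly in $x$, \eqref{rec} shows that $N_i\to0$ and $E_i\to0$ uniformly. Summing \eqref{rec} over $i\ge k$ gives
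\[ |A(Du(x))-(A(Du))_{B_{r_k}(x)}|\le c\big[E_k+N_k+\cI_1^{|\mu|}(x,2r_k)+\tau^{k\gamma\theta}\Lambda\big]. \]
Thus $A(Du)$ is a locally uniform limit of continuous functions. Since $A^{-1}$ is continuous, so is $Du$.
\end{proof}

\section{Proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

The profile below is a smoothed version of Meyers' classical example; a nonlocal linear version is given in \cite{BDKL}. We construct the kernel as a flow that runs from higher to lower values of $U$.

\subsection{The solution}
Define $\sigma=1-\beta\gamma$ and $\alpha=(sq-\sigma)/(q-1)$. The condition $\beta_*<\beta<\beta^*$ says that $0<\alpha<1$ and $0<\sigma<n$. The condition $p_\beta\ge0$ says that $(\alpha-1)(p-1)\le1-\sigma$. Let
\[ U(x)=x_1\langle x\rangle^{\alpha-1},\qquad \langle x\rangle=(1+|x|^2)^{1/2}. \]
Then $|U(x)|\le|x|^\alpha$, $\alpha\langle x\rangle^{\alpha-1}\le\partial_1U\le|DU|\le c\langle x\rangle^{\alpha-1}$ and $|D^2U|\le c\langle x\rangle^{\alpha-2}$. It follows that
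\[ |DU(0)|=1,\qquad P(R)+\Psi(R)\le cR^{1-\sigma}=cR^{\beta\gamma}\ \ (R\ge1),\qquad |\Delta_pU|\le c\langle x\rangle^{-\sigma}. \]

To estimate $(-\Delta_q)^sU(x)$, put $\rho=\langle x\rangle$ and $V(z)=\rho^{-\alpha}(U(x+\rho z)-U(x))$. For $|z|\ge\frac12$ we have $|V(z)|\le c|z|^\alpha$. For $|z|\le\frac12$ we have $V(z)=e\cdot z+O(|z|^2)$ with $|e|\approx1$, and hence
\[ |J(V(z))-J(e\cdot z)|\le c(|e\cdot z|+|z|^2)^{q-2}|z|^2 . \]
Since $q-2>-1$ and $\gamma>0$, the right-hand side is integrable on $B_{1/2}$ against $|z|^{-n-sq}$, with a uniform bound. The function $J(e\cdot z)$ is odd. So the principal value converges locally boundedly, and
\[ f:=\Delta_pU-(-\Delta_q)^sU\qquad\text{satisfies}\qquad|f|\le c\langle x\rangle^{-\sigma}. \]

\subsection{The kernel}
Let $M=8^{1/\alpha}$, $R_j=M^j$, $\mathcal A_0=B_1$ and $\mathcal A_j=B_{R_j}\setminus B_{R_{j-1}}$ for $j\ge1$. The balls $D_j^\pm=B_{R_{j+1}/4}(\pm\frac12R_{j+1}e_1)$ lie in $\mathcal A_{j+1}$. On them, $\pm U\ge R_{j+1}^\alpha/4=2R_j^\alpha$. Therefore
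\begin{equation}\label{gap}
\pm(U(y)-U(x))\ge R_j^\alpha\quad\text{and}\quad|x-y|\le cR_j\qquad\text{for }x\in\mathcal A_j,\ y\in D_j^\pm .
\end{equation}
Define functions $f_j$ on $\mathcal A_j$ by $f_0=f$ and
\[ f_{j+1}=f+\frac{\chi_{D_j^-}}{|D_j^-|}\int_{\mathcal A_j}(f_j)_+\dx-\frac{\chi_{D_j^+}}{|D_j^+|}\int_{\mathcal A_j}(f_j)_-\dx . \]
Since $\sigma<n$, induction gives $\|f_j\|_{L^1(\mathcal A_j)}\le\|f\|_{L^1(B_{R_j})}\le cR_j^{n-\sigma}$. Hence $|f_j|\le cR_j^{-\sigma}$. For $x\in\mathcal A_j$ set
\[ \Gamma(x,y)=\frac{(f_j)_+(x)}{|D_j^-|}\ \text{ if }y\in D_j^-,\qquad \Gamma(x,y)=-\frac{(f_j)_-(x)}{|D_j^+|}\ \text{ if }y\in D_j^+ . \]
Extend $\Gamma$ antisymmetrically, and by zero to all other pairs. The definition of $f_j$ gives $\int\Gamma(x,y)\dy=f(x)$ for every $x$.

Let $K_1=\Gamma/J(\delta U)$ where $\Gamma\ne0$, and $K_1=0$ elsewhere. By \eqref{gap}, $K_1$ is symmetric and nonnegative. On $\mathcal A_j\times D_j^\pm$ it satisfies
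\[ K_1\le cR_j^{-n-\sigma-\alpha(q-1)}=cR_j^{-n-sq}\le c|x-y|^{-n-sq}. \]
So $K=|x-y|^{-n-sq}+K_1$ satisfies \eqref{K}, and $\cL U=(-\Delta_q)^sU+f=\Delta_pU$. This proves the first assertion of the theorem.

\subsection{Consequences}
Let $\beta'>\beta_*$ with $p_{\beta'}>0$. Choose $\beta\in(\beta_*,\min\{\beta',\beta^*\})$ so close to the right endpoint that $p_\beta\ge0$. For every $\lambda>0$, the solution $U$ satisfies \eqref{intrinsic} with the exponent $\beta'$ once $R$ is large. The conclusion of Theorem~\ref{theo:main} would then give $DU(0)=0$, which is false. So $\beta_*$ cannot be increased. With $\beta'=0$, this argument and Theorem~\ref{theo:riesz} prove (i).

In (ii), sufficiency follows from Theorem~\ref{theo:riesz} and Corollary~\ref{coro:explicit}(iii). For necessity, let $sq>1$ and $q>p$, and choose $\beta\in(\beta_*,0)$ with $p_\beta\ge0$. By \eqref{scaling}, the function $U_R(x)=R^{\gamma/(q-p)-1}U(Rx)$ solves an equation of the form \eqref{eq} with $\mu=0$ and the same $\nu,L$. We have $|DU_R(0)|^{p-1}=R^{\gamma(p-1)/(q-p)}\to\infty$ as $R\to\infty$. On any fixed ball $B_{\rho}(0)$ with $\rho\le1$, the quantity $\Lambda$ of $U_R$ is at most $c_\rho R^{\beta\gamma}|DU_R(0)|^{p-1}$. Hence $|DU_R(0)|^{p-1}/(\Lambda+1)\to\infty$, and the estimate fails. \qed

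\begin{thebibliography}{99}

\bibitem{AKM} B.~Avelin, T.~Kuusi, and G.~Mingione. Nonlinear Calder\'on--Zygmund theory in the limiting case. \emph{Arch. Ration. Mech. Anal.}, 227:663--714, 2018.

\bibitem{BDKL} A.~Kh. Balci, L.~Diening, M.~Kassmann, and H.-S. Lee. Nonlocal Meyers' example. arXiv:2505.07786, 2025.

\bibitem{BBGGPV} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, and J.~L. V\'azquez. An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 22:241--273, 1995.

\bibitem{BT} A.~Biswas and E.~Topp. Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$. arXiv:2512.07481, 2025.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Nonlinear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{BLS} L.~Brasco, E.~Lindgren, and A.~Schikorra. Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.}, 338:782--846, 2018.

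\bibitem{BS} S.-S. Byun and K.~Song. Mixed local and nonlocal equations with measure data. \emph{Calc. Var. Partial Differential Equations}, 62:Paper No.~14, 2023.

\bibitem{CSYZ} I.~Chlebicka, K.~Song, Y.~Youn, and A.~Zatorska-Goldstein. Riesz potential estimates for mixed local-nonlocal problems with measure data. arXiv:2401.04549, 2024.

\bibitem{Coz} M.~Cozzi. Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes. \emph{J. Funct. Anal.}, 272:4762--4837, 2017.

\bibitem{DFM} C.~De~Filippis and G.~Mingione. Gradient regularity in mixed local and nonlocal problems. \emph{Math. Ann.}, 388:261--328, 2024.

\bibitem{DKP} A.~Di~Castro, T.~Kuusi, and G.~Palatucci. Local behavior of fractional $p$-minimizers. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1279--1299, 2016.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.}, 136:521--573, 2012.

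\bibitem{DKLN} L.~Diening, K.~Kim, H.-S. Lee, and S.~Nowak. Nonlinear nonlocal potential theory at the gradient level. \emph{J. Eur. Math. Soc.}, 2025.

\bibitem{DSV} L.~Diening, B.~Stroffolini, and A.~Verde. The $\varphi$-harmonic approximation and the regularity of $\varphi$-harmonic maps. \emph{J. Differential Equations}, 253:1943--1958, 2012.

\bibitem{DFZ} M.~Ding, Y.~Fang, and C.~Zhang. Local behaviour of the mixed local and nonlocal problems with nonstandard growth. arXiv:2304.00778, 2023.

\bibitem{DZ} H.~Dong and H.~Zhu. Gradient estimates for singular $p$-Laplace type equations with measure data. \emph{J. Eur. Math. Soc.}, 26, 2024; arXiv:2102.08584.

\bibitem{DM10} F.~Duzaar and G.~Mingione. Gradient estimates via linear and nonlinear potentials. \emph{J. Funct. Anal.}, 259:2961--2998, 2010.

\bibitem{DM11} F.~Duzaar and G.~Mingione. Gradient estimates via non-linear potentials. \emph{Amer. J. Math.}, 133:1093--1149, 2011.

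\bibitem{GK} P.~Garain and J.~Kinnunen. On the regularity theory for mixed local and nonlocal quasilinear elliptic equations. \emph{Trans. Amer. Math. Soc.}, 375:5393--5423, 2022.

\bibitem{GL} P.~Garain and E.~Lindgren. Higher H\"older regularity for mixed local and nonlocal degenerate elliptic equations. \emph{Calc. Var. Partial Differential Equations}, 62:Paper No.~67, 2023.

\bibitem{Giu} E.~Giusti. \emph{Direct methods in the calculus of variations}. World Scientific, 2003.

\bibitem{KiMa} T.~Kilpel\"ainen and J.~Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.

\bibitem{KM13} T.~Kuusi and G.~Mingione. Linear potentials in nonlinear potential theory. \emph{Arch. Ration. Mech. Anal.}, 207:215--246, 2013.

\bibitem{KMguide} T.~Kuusi and G.~Mingione. Guide to nonlinear potential estimates. \emph{Bull. Math. Sci.}, 4:1--82, 2014.

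\bibitem{KM14} T.~Kuusi and G.~Mingione. Riesz potentials and nonlinear parabolic equations. \emph{Arch. Ration. Mech. Anal.}, 212:727--780, 2014.

\bibitem{KM18} T.~Kuusi and G.~Mingione. Vectorial nonlinear potential theory. \emph{J. Eur. Math. Soc.}, 20:929--1004, 2018.

\bibitem{KMS} T.~Kuusi, G.~Mingione, and Y.~Sire. Nonlocal equations with measure data. \emph{Comm. Math. Phys.}, 337:1317--1368, 2015.

\bibitem{LZ} Y.~Li and C.~Zhang. Riesz gradient estimates and sharp Lorentz bounds for the fractional $p$-Laplacian. arXiv:2612.44330.

\bibitem{MXZ} L.~Ma, Q.~Xiong, and Z.~Zhang. Universal potential estimates for mixed local and nonlocal nonlinear measure data problems. arXiv:2510.13269, 2025.

\bibitem{Min} G.~Mingione. Gradient potential estimates. \emph{J. Eur. Math. Soc.}, 13:459--486, 2011.

\bibitem{NP} Q.-H. Nguyen and N.~C. Phuc. A comparison estimate for singular $p$-Laplace equations and its consequences. \emph{Arch. Ration. Mech. Anal.}, 247:Paper No.~49, 2023.

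\end{thebibliography}
\end{document}
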